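\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rpos}{\mathbb{R}_{\geq 0}}
\newcommand{\Approx}{\mathit{Approx}_M}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\Acc}{\mathit{Acc}}
\newcommand{\zero}{\mathit{zero}}
\newcommand{\ZG}{ZG^a(\Aa)}
\newcommand{\GZG}{GZG^a(\Aa)}
\newcommand{\xra}{\xrightarrow}

\title{A Shortest-Path Proof of the Emptiness Check\\
  for Timed B\"uchi Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A timed B\"uchi automaton is non-empty when it has an accepting run
  along which time diverges. Herbreteau, Srivathsan and Walukiewicz
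  characterized non-emptiness by a condition on paths in the guessing
  zone graph. Their proof extracts a run from the region graph, and
  then repairs it at infinitely many places to make it non-Zeno. This
  paper gives a simpler proof, in which the run is defined by one
  formula: the date of each transition is a shortest-path distance in
  the graph of timing constraints. Divergence of time follows from a
  single cut of this graph. Regions, K\"onig's lemma and the repair of
  runs are not needed.
\end{abstract}

\section{Introduction}

Timed automata~\cite{AD} describe real-time behaviour with a finite
control and a finite set of clocks. An infinite run of such an
automaton may have a finite duration, in which case it is called Zeno.
No physical system behaves in this way, so a counterexample to a
liveness property has to be both accepting and non-Zeno. The
\emph{B\"uchi non-emptiness problem} asks whether such a run exists.

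In practice timed automata are explored through their zone graphs,
whose paths carry no delays. Herbreteau, Srivathsan and
Walukiewicz~\cite{HSW} showed that the usual way of forcing time to
diverge, by an extra clock, can make these graphs exponentially
bigger. They proposed instead to annotate each node with the set of
clocks that are allowed to be zero. Their main theorem, which is
Theorem~\ref{thm:main} below, says that non-emptiness can be read from
the resulting \emph{guessing zone graph}.

The difficult direction turns a path of this graph into a non-Zeno
run. In~\cite{HSW} this takes two stages. The first produces some run
along the path. It uses two region equivalences, Bouyer's inclusions
between abstractions, pre- and post-stability, and K\"onig's lemma.
Nothing is known about the duration of this run. The second stage
therefore cuts it into infinitely many segments, inserts a delay in
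each, and verifies the new valuations for three classes of clocks.

In this paper we choose the run so that it needs no repair. The guards
along the path form an infinite system of difference constraints on
the dates of the transitions. We tighten the strict constraints by
amounts whose sum is at most $1/2$, and fire every transition \emph{as
  late as possible}. These dates are shortest-path distances. If they
converged, then all the upper bounds spanning a sufficiently late
clear node would have room to spare, and the dates after this node
would not be the latest ones.

This argument, Lemma~\ref{lem:path-to-run}, replaces both stages. All
it requires of the zone abstraction is that \emph{finite} paths can be
executed, which is the correctness of ordinary reachability analysis.
We include a short proof of this fact too, so that regions do not come
back through a citation.

\subsection{Related work}

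The guessing zone graph and Theorem~\ref{thm:main} are
from~\cite{HSW}, and our proof of the easy direction is essentially
the one given there. Soundness of the zone abstraction is due to
Bouyer~\cite{Bouyer} for finite paths and to Tripakis~\cite{Tripakis}
for infinite ones; Li~\cite{Li} treated coarser abstractions.
Herbreteau and Srivathsan~\cite{HS} carried the guessing zone graph
over to those abstractions, again starting from soundness for infinite
paths. Our treatment of finite paths combines an equivalence on
valuations from~\cite{BBLP} with a cycle argument of the kind used
in~\cite{Bouyer,HSW2}.

Viewing a sequence of transitions as a weighted graph on its positions
is an old idea~\cite{AIKY,AKV}. Akshay et al.~\cite{AGJK} study finite
graphs of this kind and also cut long delays short, as we do.
Deshpande et al.~\cite{DHSTW} use negative cycles to decide whether a
loop can be iterated forever. The classical solution of difference
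constraints by distances is worked out for infinite non-strict systems
by Gonczarowski~\cite{Gon}. What we add is the summable tightening of
strict bounds and the observation that, under the conditions
of~\cite{HSW}, the resulting distances diverge.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls timed automata and zone graphs, and
proves the known fact about finite paths. Section~\ref{sec:nonzeno}
states and proves the theorem. It ends with a consequence for the size
of the graph and with two examples.

\section{Timed B\"uchi Automata and Their Zone Graphs}
\label{sec:prelim}

\subsection{Timed B\"uchi automata}

Fix a finite set $X$ of clocks. A \emph{valuation} is a map
$\nu:X\to\Rpos$. The valuation $\nu+\delta$ adds $\delta$ to all
clocks, $[R]\nu$ sets the clocks of $R\subseteq X$ to zero, and
$\mathbf 0$ is zero everywhere. A \emph{guard} is a finite conjunction
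of comparisons $x\mathbin{\#}c$ with $x\in X$, $c\in\Nat$ and
$\#\in\{<,\le,=,\ge,>\}$.

A \emph{timed B\"uchi automaton} (TBA) $\Aa=(Q,q_0,X,T,\Acc)$ has
finitely many states $Q$, an initial state $q_0$, accepting states
$\Acc\subseteq Q$, and a finite set $T$ of transitions $t=(q,g,R,q')$,
where $g$ is a guard and $R\subseteq X$. For $\delta\in\Rpos$ we write
$(q,\nu)\xra{\delta,t}(q',\nu')$ if $\nu+\delta\models g$ and
$\nu'=[R](\nu+\delta)$. A \emph{run} is an infinite sequence
\[
  (q_0,\nu_0)\xra{\delta_1,t_1}(q_1,\nu_1)\xra{\delta_2,t_2}\cdots
  \qquad\text{with }\nu_0=\mathbf 0,
\]
and a \emph{finite run} is a finite sequence of the same form. A run
is \emph{accepting} if $q_j\in\Acc$ for infinitely many $j$, and
\emph{non-Zeno} if $\sum_j\delta_j=\infty$. Throughout, $g_j$ and
$R_j$ are the guard and the reset set of $t_j$, and $M$ is the largest
constant in the guards of $\Aa$, or $0$ if there is none.

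\subsection{Difference constraints and zone graphs}

A \emph{difference constraint} on real variables has the form
$y-x\prec c$, where $\prec$ is $<$ or $\le$. We draw it as an
\emph{arc} $x\to y$ of weight $c$, called \emph{strict} if $\prec$ is
$<$. An equality counts as two constraints. Recall the usual emptiness
test~\cite{Dill}: a finite system without solutions has a simple cycle
whose constraints add up to a false inequality. (If there is no such
cycle, lower the strict weights by a small $\varepsilon$ and take
distances from a new vertex joined to all the others.)

Let $x_0$ be an extra variable with value $0$. A \emph{zone} is a set
of valuations defined by finitely many difference constraints on
$X\cup\{x_0\}$ with integer constants. Such a constraint is
\emph{$M$-bounded} if $|c|\le M$. For a non-empty zone $Z$, the zone
$\Approx(Z)\supseteq Z$ is defined by all the $M$-bounded constraints
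that hold throughout $Z$. This is the classical
extrapolation~\cite{DT,Bouyer}.\footnote{In~\cite{HSW} it is presented
  through diagonal regions. The range of their constants, printed
  there as $(-M,M)$, is understood to include its endpoints, as
  in~\cite{Bouyer}.}

For a transition $t=(q,g,R,q')$ and a zone $Z$, the set
\[
  \Post_t(Z)=\{[R](\nu+\delta)\mid
  \nu\in Z,\ \delta\in\Rpos,\ \nu+\delta\models g\}
\]
is again a zone~\cite{Dill}. The \emph{zone graph} $\ZG$ is generated
from the node $(q_0,Z_0)$, where $Z_0=\{\mathbf 0\}$, by the edges
\[
  (q,Z)\xra{t}\bigl(q',\Approx(\Post_t(Z))\bigr)
  \qquad\text{whenever }\Post_t(Z)\neq\emptyset.
\]
It is finite, as there are finitely many $M$-bounded constraints.

\subsection{Finite paths}

The two lemmas of this subsection are the known correctness of $\ZG$
for reachability~\cite{Bouyer,BBLP}. Write $\nu\equiv\mu$ if, for each
clock $x$, the values $\nu(x)$ and $\mu(x)$ are equal or both exceed
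$M$.

\begin{lemma}\label{lem:approx}
  If $Z$ is a non-empty zone and $\nu\in\Approx(Z)$, then
  $\nu\equiv\mu$ for some $\mu\in Z$.
\end{lemma}

\begin{proof}
  The class $B$ of $\nu$ is defined by constraints $x=\nu(x)$ and
  $x>M$, whose arcs all touch $x_0$. Suppose $Z\cap B=\emptyset$ and
  take a contradictory simple cycle. It has arcs from both $Z$ and
  $B$, since neither is empty. It visits $x_0$ only once, so its arcs
  from $B$ are consecutive, and hence so are its arcs from $Z$. The
  latter add up to a constraint $y-x\prec c$, with $c$ an integer,
  that holds throughout $Z$ and nowhere in $B$.

  We have $\nu(x)\le M$, for otherwise $x$ alone could be increased at
  will within $B$. We have $c\le M$, because $B$ contains a valuation
  with all clocks below $M+1$. If $c\ge -M$, the constraint is
  $M$-bounded. If $c<-M$, weaken it to $y-x<-M$, which $\nu$ still
  violates. In both cases $\nu\notin\Approx(Z)$.
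\end{proof}

\begin{lemma}\label{lem:finite}
  For every path $(q_0,Z_0)\xra{t_1}\cdots\xra{t_n}(q_n,Z_n)$ in
  $\ZG$, there is a finite run along $t_1,\dots,t_n$ with all delays
  at most $M+1$.
\end{lemma}

\begin{proof}
  We show by induction that each $\nu\in Z_n$ is equivalent to the
  last valuation of such a run. The case $n=0$ is trivial. For $n>0$,
  Lemma~\ref{lem:approx} gives $\nu\equiv[R_n](\nu'+\delta)$ with
  $\nu'\in Z_{n-1}$ and $\nu'+\delta\models g_n$. Take a run along
  $t_1,\dots,t_{n-1}$ ending in $\mu\equiv\nu'$. Then
  $\mu+\min(\delta,M+1)\equiv\nu'+\delta$. Guards and resets respect
  $\equiv$, so after this delay $t_n$ can be fired and leads to a
  valuation equivalent to $\nu$.
\end{proof}

\section{Finding non-Zeno runs}
\label{sec:nonzeno}

\subsection{The guessing zone graph}

The definitions and the theorem below are those of~\cite{HSW}.

\begin{definition}
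  The nodes of the \emph{guessing zone graph} $\GZG$ are the triples
  $(q,Z,Y)$ with $(q,Z)$ in $\ZG$ and $Y\subseteq X$. Its initial node
  is $(q_0,Z_0,X)$, and it has two kinds of edges.
  \begin{itemize}
  \item An edge $(q,Z)\xra{t}(q',Z')$ of $\ZG$, with $t=(q,g,R,q')$,
    gives an \emph{action edge} $(q,Z,Y)\xra{t}(q',Z',Y\cup R)$
    provided that, for some $\nu\in Z$ and $\delta\in\Rpos$, the
    valuation $\nu+\delta$ satisfies $g$ and is positive on
    $X\setminus Y$.
  \item From $(q,Z,Y)$ there are edges labelled $\tau$ to
    $(q,Z,\emptyset)$ and to $(q,Z,Y)$.
  \end{itemize}
  The node $(q,Z,Y)$ is \emph{clear} if $Y=\emptyset$, and
  \emph{accepting} if $q\in\Acc$.
\end{definition}

A \emph{path} of $\GZG$ starts at the initial node and has infinitely
many action edges. This convention, implicit in~\cite{HSW}, excludes
staying forever on a $\tau$-loop.

\begin{definition}
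  An action edge as above \emph{resets} the clocks of $R$. It
  \emph{bounds} a clock $x$ if there is $c\in\Nat$ such that
  $(\nu+\delta)(x)\le c$ whenever $\nu\in Z$, $\delta\in\Rpos$ and
  $\nu+\delta\models g$. A path is \emph{unblocked} if each clock that
  it bounds infinitely often is also reset infinitely often.
\end{definition}

In particular, an edge bounds $x$ when its guard contains an
\emph{upper bound} on $x$, that is, a comparison $x<c$, $x\le c$ or
$x=c$.

\begin{theorem}[\cite{HSW}]\label{thm:main}
  For every TBA $\Aa$, the following are equivalent:
  \begin{enumerate}
  \item $\Aa$ has an accepting non-Zeno run;
  \item $\GZG$ has an unblocked path with infinitely many visits to
    accepting nodes and infinitely many visits to clear nodes.
  \end{enumerate}
\end{theorem}

Call a path as in the second item a \emph{witness}. The two
implications are Lemmas~\ref{lem:run-to-path}
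and~\ref{lem:path-to-run}. For the first, let $\zero(\nu)$ be the set
of clocks whose value in $\nu$ is $0$.

\begin{lemma}\label{lem:run-to-path}
  If $\Aa$ has an accepting non-Zeno run, then $\GZG$ has a witness.
\end{lemma}

\begin{proof}
  Since $\Approx$ only enlarges zones, the run follows a path of $\ZG$
  through nodes $(q_j,Z_j)$ with $\nu_j\in Z_j$. Mirror its $j$-th
  step by
  \begin{align*}
    (q_{j-1},Z_{j-1},\zero(\nu_{j-1}))
    &\xra{\tau}(q_{j-1},Z_{j-1},\zero(\nu_{j-1}+\delta_j))\\
    &\xra{t_j}(q_j,Z_j,\zero(\nu_j)).
  \end{align*}
  The first edge is a loop if $\delta_j=0$, and leads to a clear node
  if $\delta_j>0$. The second is justified by the valuation
  $\nu_{j-1}+\delta_j$. Clear nodes and accepting nodes thus occur
  infinitely often. A clock reset only finitely often tends to
  infinity along the run. As $\GZG$ has finitely many edges, such a
  clock is bounded only finitely often.
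\end{proof}

\subsection{Firing as late as possible}

\begin{lemma}\label{lem:path-to-run}
  If $\GZG$ has a witness, with action edges labelled $t_1,t_2,\dots$,
  then $\Aa$ has an accepting non-Zeno run along $t_1,t_2,\dots$
\end{lemma}

\begin{proof}
  Put $R_0=X$, and let $r(x,j)$ be the largest $i<j$ with $x\in R_i$.
  If we start at date $u_0=0$ and fire each $t_j$ at date $u_j$, then
  $g_j$ is evaluated with $x=u_j-u_{r(x,j)}$. So it suffices to find
  an unbounded solution of the system consisting, for all $j\ge1$, of
  \begin{equation}\label{eq:system}
    \begin{gathered}
      0\le u_j-u_{j-1}\le M+1,\\
      u_j-u_{r(x,j)}\mathbin{\#}c
      \quad\text{for each comparison $x\mathbin{\#}c$ in $g_j$.}
    \end{gathered}
  \end{equation}
  Draw it as a graph on $\Nat$, with an arc $i\to j$ of weight $c$ for
  each constraint $u_j-u_i\prec c$. The arcs that go forward are the
  arcs $j-1\to j$ of weight $M+1$, and the arcs $r(x,j)\to j$ given by
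  the upper bounds in $g_j$.

  \medskip\noindent\emph{The dates.}
  By Lemma~\ref{lem:finite}, every finite part of~\eqref{eq:system}
  has a solution. Adding up the constraints of a cycle shows that its
  weight is non-negative, and even positive if it has a strict arc. In
  the latter case the weight, being an integer, is at least $1$.
  Number the strict arcs $1,2,\dots$ and lower the weight of the
  $n$-th by $2^{-n-1}$. Write $w$ for the resulting weights. We have
  removed at most $1/2$ in total, so simple cycles still have
  non-negative weight, and hence so do all closed walks. Define
  \[
    d_j=\inf\{\,w(P)\mid P\text{ is a walk from $0$ to $j$}\,\}.
  \]
  Such walks exist. Each has $w(P)\ge0$, since it can be closed by the
  arcs $j\to j-1\to\dots\to0$ of weight $0$. So $d_j$ is a real
  number, and $d_0=0$. Appending an arc $a:i\to j$ to the walks from
  $0$ to $i$ shows that its \emph{slack}
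  \[
    s(a)=w(a)-(d_j-d_i)
  \]
  is non-negative. As the strict arcs have been lowered, $(d_j)$
  solves~\eqref{eq:system}.

  \medskip\noindent\emph{The dates diverge.}
  Otherwise there is $m$ such that $d_j-d_i\le1/4$ for all
  $j\ge i\ge m$. Only finitely many arcs leave any vertex $i$:
  infinitely many would give a clock that is bounded infinitely often
  and never reset after step $i$, whereas the witness is unblocked. We
  can therefore choose $k$ such that the witness has a clear node
  between $t_k$ and $t_{k+1}$, and so large that no arc goes from a
  vertex below $m$ to a vertex above $k$.

  Consider an arc $a:i\to j$ with $i\le k<j$. We claim that its
  original weight $c$ is at least $1$. Either $c=M+1$, or $a$ comes
  from an upper bound in $g_j$ on a clock $x$ with $r(x,j)\le k$. This
  clock has not been reset since the clear node, so $x\notin Y$ at the
  node from which the witness takes $t_j$. By the definition of action
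  edges, $g_j$ can be satisfied with $x>0$, and the claim follows.
  Hence $w(a)\ge1/2$. Since $i\ge m$, we get $s(a)\ge1/4$.

  Every walk $P$ from $0$ to $k+1$ contains such an arc, and the
  slacks along $P$ add up to $w(P)-d_{k+1}$. So
  $w(P)\ge d_{k+1}+1/4$ for all these walks, contradicting the
  definition of $d_{k+1}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The proof also
shows that only a small part of $\GZG$ needs to be searched. Call a
node $(q,Z,Y)$ \emph{exact} if $Y=\emptyset$ or $Y=\zero(\nu)$ for
some $\nu\in Z$. A similar restriction, to clocks that can be zero in
$Z$, is suggested in~\cite{HSW} and developed in~\cite{HS}.

\begin{corollary}\label{cor:size}
  Theorem~\ref{thm:main} remains true when $\GZG$ is restricted to its
  exact nodes. There are at most $|X|+1$ of them for each node of
  $\ZG$.
\end{corollary}

\begin{proof}
  The witness built in Lemma~\ref{lem:run-to-path} has only exact
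  nodes. For the bound, we use the observation from~\cite{HSW} that
  for any two clocks $x,y$, one of $x\le y$ and $y\le x$ holds
  throughout each zone $Z$ of $\ZG$. Indeed, this is true of $Z_0$ and
  is preserved by $\Post_t$ and $\Approx$. So $Z$ cannot contain both
  a valuation with $x=0<y$ and one with $y=0<x$. The sets $\zero(\nu)$
  for $\nu\in Z$, together with $\emptyset$, thus form a chain of
  subsets of $X$.
\end{proof}

\subsection{Examples}

The first example shows why the strict arcs are lowered by varying
amounts. Take a TBA that alternates between a transition with guard
$y<1$ resetting $y$, and a transition with guard $x=1$ resetting $x$,
starting with the former. In the graph of~\eqref{eq:system}, the cycle
\[
  0\to1\to3\to\dots\to 2n+1\to 2n\to 2n-2\to\dots\to0
\]
has weight $1$ and contains $n+1$ strict arcs. Lowering all of them by
the same $\varepsilon>0$ would make it negative for large $n$. Our
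construction, with the strict arcs numbered from left to right, gives
$d_{2n}=n$ and $d_{2n+1}=n+\frac12+2^{-n-2}$.

The second example concerns the size of the graph, and has no bearing
on Theorem~\ref{thm:main}. The extended version of~\cite{HSW} states
the factor $|X|+1$ for all reachable nodes of $\GZG$, but a
restriction such as the one in Corollary~\ref{cor:size} is needed.
Take two unguarded transitions from $q_0$ to $q_1$, one resetting $x$
and the other $y$, followed by transitions $q_1\to q_2\to q_3$ with
guard $x=1\wedge y=1$ and no reset. The zone graph has five nodes, two
of them at $q_1$. All four sets $Y$ are reachable at $q_2$ and at
$q_3$, so $\GZG$ has $2+3+3+4+4=16>5\cdot3$ reachable nodes.

\section{Conclusions}

We have proved the characterization of~\cite{HSW} by computing the
dates of a non-Zeno run directly from a path. Each ingredient has one
role. The zone graph rules out contradictory cycles, unblockedness
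makes all out-degrees finite, and clear nodes provide cuts that no
upper bound with constant $0$ crosses.

Lemmas~\ref{lem:run-to-path} and~\ref{lem:path-to-run} use only that
the abstraction enlarges zones, has finite range, and yields finite
paths that can be executed, since delays above $M+1$ can always be
shortened to $M+1$. They therefore apply unchanged to the
LU-extrapolations of~\cite{BBLP}. Moreover, the construction of the
dates needs neither clear nodes nor unblockedness. On its own, it
reproves the results of~\cite{Tripakis,Li} that every infinite path of
these zone graphs is followed by a run.

\end{document}
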